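\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tlc}{C^\infty_{tlc}}
\newcommand{\Leb}{\mathrm{Leb}}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Random substitution tilings and deviations below the boundary term}
\author{Claude}
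\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ergodic integrals over the dilates of a fixed set for tilings of $\R^d$ built from a random sequence of substitutions. Above the boundary exponent $d-1$, we show that for almost every tiling the rate predicted by the Lyapunov spectrum is attained by every bounded set of finite perimeter and positive volume. For smooth convex bodies of positive curvature, the threshold $d-1$ can be lowered to $\frac34(d-1)+\frac16$ for every tiling and to $\frac d2$ for almost every tiling. In mean square it is $\frac{d-1}{2}$, and we find the exact exponent in the whole range. Self-similar examples show that the first threshold cannot be less than $\frac34(d-1)$, and that the second cannot be less than $\frac{d-1}{2}+\frac1{12}$.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the error term in the ergodic theorem for tilings obtained from a random sequence of substitutions. A simple case already shows the issues. Color the unit squares of the plane black and white by iterating one or several substitution rules, and count the black squares in a disc of radius $T$. The count differs from its expected value for two reasons. Large supertiles inside the disc may carry an excess of one color, and this contributes a power of $T$ which can be read from the substitution matrices. In addition, the circle cuts through about $T$ squares.

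Schmieding and Trevi\~no \cite{ST} bounded the first effect by the Lyapunov exponents of a renormalization cocycle, and the second by its trivial size $T^{d-1}$. They also gave a lower bound, but only after replacing the averaging set by a nearby union of tiles and moving it by vectors which depend on the scale. Three questions remain.
\begin{enumerate}
\item Is the predicted rate attained by the dilates of the given set?
\item Is $T^{d-1}$ a true barrier when the boundary is curved?
\item If not, which exponents lie beneath it? Can they be seen all the way down to the square root $T^{(d-1)/2}$ of the boundary term, as Hardy's conjecture on the circle problem would suggest?
\end{enumerate}
We answer all three. The answer to the last part of (3) is yes in mean square and no for individual tilings.

The link between deviations and Lyapunov exponents goes back to Zorich \cite{Zo} and Forni \cite{Fo}; see \cite{DHL} for exact rates for translation flows. For a single substitution in higher dimension it was developed in \cite{Sa,BS,ST1}, always up to an error of the size of the boundary. Bufetov and Solomyak \cite{BS} also obtain nondegenerate limit laws on cubes when the second eigenvalue is simple and large. For random substitutions, Trevi\~no \cite{Tr} treats Lipschitz functions and detects all positive exponents, again on modified sets; for the given set his upper bound stops at $d-1$. We keep the class of functions used in \cite{ST}.

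Less is known below the boundary term. Haynes and Lutsko \cite{HL} obtain the error $O(T^{2/3}(\log T)^{2/3})$ for the vertices of Penrose tilings in discs, using their description as cut and project sets. For a single substitution, Roca Gonz\'alez \cite{Ro} gives upper bounds for the spectral measure near the origin, and hence for the variance on balls; see also \cite{Em}. We know of no earlier pointwise bound below $T^{d-1}$ on balls for general substitution tilings, even self-similar ones.

Several of our tools have precedents. The integer shifts of the Lyapunov spectrum which appear below are analogous to the Ruelle resonances of \cite{FGL,Fo2,Tr2}, and a shift by one occurs in the bound of \cite{Ro}. Splitting a self-similar object at an intermediate scale in order to exploit curvature is a method of Kaufman \cite{Ka}; see also \cite{BY}. The passage from spectral measures to mean squares follows \cite{Ke,BH}. Our examples were suggested by the way the discrete Fourier transform pairs high digits with low digits \cite{CSW}.

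\subsection{Statement of results}
Let $\cF=\{\cF_1,\dots,\cF_N\}$ be a type H family of substitution rules and $\mu$ a minimal ergodic shift-invariant probability measure on $\Sigma_N$. These are the hypotheses of \cite[Theorem 1]{ST}, and we recall them in \S\ref{sec:back}. For $\mu$-almost every $x$, the tiling space $\Omega_x$ has a unique probability measure $\Prob_x$ invariant under the translations $\varphi_t$. For a smooth, transversally locally constant function $f\in\tlc(\Omega_x)$, write $f_\cT(t)=f(\varphi_t\cT)$ and
$$\dev(f,\cT,B)=\limsup_{T\to\infty}\frac{\log\left|\int_{TB}f_\cT(t)\,dt\right|}{\log T}.$$

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the Lyapunov exponents of the renormalization cocycle on $H^d(\Omega_x)$, and put $\nu_i=d\lambda_i/\lambda_1$. If there is only one exponent, set $\nu_2=-\infty$. Let $\nu(f)$ be the normalized exponent of the class of $f$, with $\nu(f)=-\infty$ for the zero class. In the notation of \cite{ST}, $\nu(f)=\nu_j$ when $\mathcal D_j$ is the first invariant distribution which does not vanish on $f$.

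Below $d-1$ the class of $f$ no longer determines the growth of its integrals. The right quantity is the \textbf{smooth exponent}
\begin{equation}\label{eq:alpha}
\alpha(f)=\inf_k\limsup_{T\to\infty}\frac{\log\|f\|_{k,T}}{\log T},\qquad \|f\|_{k,T}=\sup_{\cT,\,w}\left|\int f_\cT(t)\,w(t/T)\,dt\right|,
\end{equation}
where $\cT\in\Omega_x$ and $w$ ranges over the smooth functions supported in the unit ball with $\|w\|_{C^k}\le1$. By a \textbf{domain} we mean a bounded set of finite perimeter and positive volume. The good Lipschitz domains of \cite{ST} are examples.

\begin{theorem}\label{thm:main}
For $\mu$-almost every $x$ and every $f\in\tlc(\Omega_x)$ the following hold.
\begin{enumerate}
\item[(i)] $\alpha(f)\in\{d,-\infty\}\cup\{\nu_i-l: i\ge2,\ l=0,1,2,\dots\}$, and
$$\nu(f)\le\alpha(f)\le\max\{\nu(f),\nu_2-1\}.$$
\item[(ii)] $\dev(f,\cT,B)\le\max\{\nu(f),d-1\}$ for every $\cT\in\Omega_x$ and every domain $B$.
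\item[(iii)] If $\nu(f)>d-1$, then $\Prob_x$-almost every $\cT$ satisfies
$$\dev(f,\cT,B)=\nu(f)\qquad\text{for all domains }B.$$
Moreover, for every $\cT$ and every domain $B$ there is a $\tau\in\R^d$ with $\dev(f,\cT,B+\tau)=\nu(f)$.
\end{enumerate}
\end{theorem}

For good Lipschitz domains, (ii) is the upper bound of \cite{ST}. Now let $d\ge2$. An \textbf{oval} is a compact convex set with the origin in its interior whose boundary is $C^\infty$ and has positive Gaussian curvature. Put
$$\gamma_2=\frac{11}{12},\qquad\gamma_d=\frac34(d-1)+\frac{d+3}{8d+12}\quad(d\ge3).$$
In every dimension $\gamma_d\le\frac34(d-1)+\frac16<d-1$.

\begin{theorem}\label{thm:oval}
Let $d\ge 2$. For $\mu$-almost every $x$, every nonzero $f\in\tlc(\Omega_x)$ and every oval $B$ the following hold.
\begin{enumerate}
\item[(i)] If $\beta>\max\{\alpha(f),\gamma_d\}$, there is a $C$ such that
$$\left|\int_{TB}f_\cT(t)\,dt\right|\le CT^\beta\qquad\text{for all }\cT\in\Omega_x\text{ and }T\ge1.$$
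\item[(ii)] For $\Prob_x$-almost every $\cT$ we have $\alpha(f)\le\dev(f,\cT,B)\le\max\{\alpha(f),d/2\}$. Thus $\dev(f,\cT,B)=\alpha(f)$ almost surely whenever $\alpha(f)\ge\min\{\gamma_d,d/2\}$.
\item[(iii)] With no condition on $\alpha(f)$,
$$\lim_{R\to\infty}\frac{1}{2\log R}\log\left(\frac1R\int_0^R\Big\|\int_{TB}f\circ\varphi_t\,dt\Big\|^2_{L^2(\Prob_x)}dT\right)=\max\Big\{\alpha(f),\frac{d-1}{2}\Big\}.$$
\end{enumerate}
\end{theorem}

The proof of (i) also gives a power saving in the circle problem for all these tilings, as soon as $\nu_2<d-1$.

\begin{corollary}\label{cor:count}
Let $d\ge2$. For $\mu$-almost every $x$ and every patch $\mathcal P$ there is a constant $c_{\mathcal P}$ such that, for every oval $B$, every $\beta>\max\{\nu_2,d\gamma_d/(1+\gamma_d)\}$, and uniformly in $\cT\in\Omega_x$,
$$\#\{z\in TB:\mathcal P+z\subset\cT\}=c_{\mathcal P}\Vol(B)T^d+O(T^\beta).$$
The number $d\gamma_d/(1+\gamma_d)$ is less than $d-1$. In the plane it is $22/23$.
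\end{corollary}

In view of Theorem \ref{thm:oval}(iii), one would hope that $\dev(f,\cT,B)\le\max\{\alpha(f),\frac{d-1}{2}\}$, at least for balls and typical tilings. This is false, and $\gamma_d$ is within $\frac16$ of the best possible threshold.

\begin{theorem}\label{thm:example}
Let $d\ge2$ and $\varepsilon>0$. There are a primitive aperiodic substitution on colored unit cubes, with tiling space $\Omega$, and functions $f_1,f_2\in\tlc(\Omega)$ with $\alpha(f_1)=\alpha(f_2)=-\infty$, for which the following hold.
\begin{enumerate}
\item[(i)] If $B$ is the unit ball, then $\dev(f_1,\cT,B)\ge\frac{d-1}{2}+\frac1{12}-\varepsilon$ for every $\cT\in\Omega$.
\item[(ii)] If $B$ is an oval whose boundary coincides near $(0,\dots,0,1)$ with the paraboloid $t_d=1-\frac12(t_1^2+\dots+t_{d-1}^2)$, then $\dev(f_2,\cT,B)\ge\frac34(d-1)-\varepsilon$ for a residual set of $\cT\in\Omega$. For the unit ball the same holds with $\frac58(d-1)-\varepsilon$.
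\end{enumerate}
\end{theorem}

\begin{remark}
We do not determine the optimal pointwise thresholds for ovals. The one valid for every tiling lies in $[\frac34(d-1),\gamma_d]$, and the one valid for almost every tiling lies in $[\frac{d-1}{2}+\frac1{12},\min\{\gamma_d,\frac d2\}]$.
\end{remark}

\begin{remark}
Curvature is needed in Theorem \ref{thm:oval}. On a tiling by unit cubes, the function $f_\cT(t)=e^{2\pi it_d}$ has $\alpha(f)=-\infty$ and $\dev(f,\cT,[0,1]^d)=d-1$.

The exceptional set in Theorem \ref{thm:main}(iii) is also needed. Let $d=1$, and let $\cT$ be the fixed point of $a\mapsto aabaa$, $b\mapsto bbabb$ grown from $b|a$. Let $f_\cT$ be a symmetric bump of integral $1$ on each $a$, and its negative on each $b$. The integral over $[0,5^n]$ is $3^n$, so $\nu(f)>0$ by Theorem \ref{thm:main}(ii). But $f_\cT$ is odd, so its integral over $[-T,T]$ always vanishes.
\end{remark}

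\subsection{Outline}
In \S\ref{sec:back} we collect what we need about tiling spaces and ovals. In \S\ref{sec:cocycle} we extend the renormalization cocycle and compute the smooth exponent. Theorem \ref{thm:main} is proved in \S\ref{sec:erg}. Theorem \ref{thm:oval} and Corollary \ref{cor:count} are proved in \S\ref{sec:oval}, where the main step is an estimate on thin shells. The examples are built in \S\ref{sec:ex}.

\section{Background}\label{sec:back}
Functions are complex valued. We write $\Ball_r$ for the open ball of radius $r$ about the origin, $m=d-1$, $e(s)=e^{2\pi is}$ and $\widehat w(\xi)=\int w(t)e(\xi\cdot t)\,dt$. The notation $X\lesssim Y$ means $|X|\le CY$, with $C$ independent of the tiling and of the scales involved.

\subsection{Tiling spaces}
A \textbf{type H family} consists of $N$ rules on a common finite set of prototiles. Each prototile is a finite cell complex with a marked interior point, its \textbf{puncture}. The rule $\cF_i$ subdivides each prototile into translates of prototiles scaled by $\theta_i\in(0,1)$, and under every composition of rules the tiles meet along cells. Let $\sigma$ be the two-sided shift on $\Sigma_N$. For $x\in\Sigma_N$ put $L_n=(\theta_{x_1}\cdots\theta_{x_n})^{-1}$. A \textbf{level-$n$ supertile} is a prototile inflated by $L_n$ and subdivided by $\cF_{x_n},\dots,\cF_{x_1}$ in turn. The space $\Omega_x$ consists of the tilings whose patches all occur in supertiles. The measure $\mu$ is \textbf{minimal} if, for almost every $x$ and every $n$, all supertiles of high enough level contain level-$n$ supertiles of every type. As in \cite{ST}, the tilings are assumed to be aperiodic.

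We set $\varphi_t\cT=\cT-t$; the opposite convention amounts to reflecting $B$. Two tilings \textbf{agree} on a set if they have the same tiles meeting it. A function $G$ on $\R^d$ is \textbf{$\cT$-equivariant of range $r$} if $G(t)=G(t')$ whenever $\cT-t$ and $\cT-t'$ agree on $\Ball_r$. The space $\tlc(\Omega_x)$ consists of the functions which are smooth along orbits and depend only on the tiles meeting some fixed ball. A \textbf{collared tile} is a tile labeled by the patch of tiles which touch it.

We use the following facts from \cite[\S\S4--8]{ST}. They hold for $y$ in a $\sigma$-invariant set of full measure.
\begin{enumerate}
\item[(A)] $\Omega_y$ has finite local complexity, and its translation action is minimal and uniquely ergodic. The Anderson--Putnam complex $\Gamma_y$, obtained by gluing the collared tiles of $\Omega_y$ along the cells where they can meet, takes finitely many values as $y$ varies.
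\item[(B)] There is a homeomorphism $\Phi_y:\Omega_y\to\Omega_{\sigma y}$ with $\Phi_y\circ\varphi_t=\varphi_{\theta_{y_1}t}\circ\Phi_y$. Its inverse inflates and subdivides by $\cF_{y_1}$.
\item[(C)] Let $H_y=H^d(\Gamma_y;\C)$, the space of functions on collared tiles modulo cellular coboundaries. Let $\Theta_y:H_y\to H_{\sigma y}$ be summation over the tiles of a supertile. Then
$$H^d(\Omega_y;\C)=\tlc(\Omega_y)\Big/\sum_i\partial_i\tlc(\Omega_y)=\varinjlim H_{\sigma^ny}.$$
The $\lambda_i$ are the finite Lyapunov exponents of $\Theta$, and $\frac1n\log L_n\to\lambda_1/d$.
\end{enumerate}
By (A), the collar of a level-$n$ supertile has thickness $\gtrsim L_n$. So if $L_n$ is large compared with the range of an equivariant function, its restriction to a level-$n$ supertile depends only on the collared type. For $f\in\tlc(\Omega_x)$ and large $n$, the integrals of $f_\cT$ over level-$n$ supertiles give the representative $[f]_n\in H_{\sigma^nx}$ of the class of $f$, and $\nu(f)=\lim\log|[f]_n|/\log L_n$. From now on all Lyapunov exponents are normalized by the factor $d/\lambda_1$.

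We say that $\cT$ \textbf{matches $\cS$ at $(n,z)$} if $\cT+L_nz$ and $\cS$ agree on $\Ball_{3L_n}$.

\begin{lemma}\label{lem:good}
For almost every $x$ and every $\varepsilon>0$ there are a constant $K$ and a set $\mathcal G\subset\mathbb N$, whose density exists and exceeds $1-\varepsilon$, such that for $n\in\mathcal G$ and $\cS\in\Omega_x$:
\begin{enumerate}
\item[(a)] every $\cT\in\Omega_x$ matches $\cS$ at $(n,z)$ for some $|z|\le K$;
\item[(b)] for every ball $V\subset\Ball_1$, the set of tilings which match $\cS$ at $(n,z)$ for some $z\in V$ has measure at least $\Vol(V)/K$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (A), for almost every $y$ there is a finite $K(y)$ for which (a) holds in $\Omega_y$ with $n=0$. Let $\mathcal G=\{n:K(\sigma^nx)\le K\}$. Then (a) follows from (B), and the claim about density follows from Birkhoff's theorem if $K$ is large. If $\cT$ matches $\cS$ at $(n,z_0)$, then $\cT-t$ belongs to the set in (b) for all $t\in L_n(V-z_0)$. By (a), applied to the translates of $\cT$, such points $z_0$ are $K$-dense in $\R^d$. The ergodic theorem gives (b), after enlarging $K$.
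\end{proof}

\subsection{Ovals}
Let $B$ be an oval. Its gauge $g(t)=\inf\{T>0:t\in TB\}$ and its support function $h(\xi)=\max_{t\in B}\xi\cdot t$ are smooth away from $0$ and homogeneous of degree one. Its Gauss map is bi-Lipschitz. The method of stationary phase \cite[\S7.7]{Ho} gives
\begin{equation}\label{eq:phase}
\widehat{\one_B}(\xi)=a_+(\xi)e(h(\xi))+a_-(\xi)e(-h(-\xi)),\qquad|\xi|\ge1,
\end{equation}
where $a_\pm$ are classical symbols of order $-\frac{d+1}{2}$ whose principal parts vanish nowhere. In particular $\partial^ba_\pm(\xi)\lesssim|\xi|^{-(d+1)/2-|b|}$. The Fourier transform of the surface measure of the unit sphere has the same form, with $h(\xi)=|\xi|$ and symbols of order $-m/2$.

\section{Smooth averages and the renormalization cocycle}\label{sec:cocycle}
\subsection{Fields}
A \textbf{field} over $y$ is a family $U=(U_\cT)_{\cT\in\Omega_y}$ of distributions on $\R^d$ with $U_{\cT-z}=U_\cT(\cdot+z)$. Functions on $\Omega_y$ give fields, and \eqref{eq:alpha} defines $\|U\|_{k,T}$ for any field. Define the field $\cL U$ over $\sigma y$ by
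$$\langle(\cL U)_{\Phi_y\cT},w\rangle=\langle U_\cT,w(\theta_{y_1}\cdot)\rangle.$$
The map $\cL$ is invertible and $\cL\partial^a=\theta_{y_1}^{|a|}\partial^a\cL$. For fields over $x$,
\begin{equation}\label{eq:scale}
\|\cL^nU\|_{k,T}=\|U\|_{k,L_nT},\qquad\|U\|_{k,T'}\lesssim(T'/T)^d\|U\|_{k,T}\quad(T'\ge T),
\end{equation}
where the inequality follows from a partition of unity at scale $T$.

A \textbf{local measure} is given by a compactly supported finite measure $u_c$ for each collared tile $c$. It defines the field $U_\cT=\sum u_c(\cdot-p)$, where the sum is over the tiles of $\cT$, with $c$ the collared type and $p$ the puncture. Its class $[U]\in H_y$ is that of the cochain $c\mapsto u_c(\R^d)$. Grouping tiles into supertiles makes $\cL U$ a local measure with $[\cL U]=\Theta_y[U]$. Lebesgue measure is a local measure. So is $\cL^nf$ for $f\in\tlc(\Omega_x)$ and $n$ large, and its class is $[f]_n$. Every local measure satisfies
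\begin{equation}\label{eq:deriv}
\|\partial^aU\|_{k,T}\lesssim T^{d-|a|}\qquad(|a|\le k,\ T\ge1).
\end{equation}

\begin{lemma}\label{lem:div}
A local measure $U$ with $[U]=0$ equals $\sum_i\partial_iU_i$ for some local measures $U_i$.
\end{lemma}
\begin{proof}
There is a $(d-1)$-cochain $b$ with $u_c(\R^d)=\sum_F[c:F]\,b(F)$, where $F$ runs over the faces of $c$ and $[c:F]$ is the incidence number. Choose a point in each $(d-1)$-cell of $\Gamma_y$, and let $q_F$ be the corresponding point of $F$. The measures $u'_c=\sum_F[c:F]\,b(F)\delta_{q_F}$ define the zero field, since every face of a tiling occurs twice with opposite signs. So we may assume that each $u_c$ has total mass zero. Then $u_c=\int(\delta_q-\delta_0)\,du_c(q)$, and $\delta_q-\delta_0$ is the divergence of the vector measure $-\int_0^1q\,\delta_{sq}\,ds$.
\end{proof}

\subsection{An extension of the cocycle}
By Lemma \ref{lem:div} and \eqref{eq:deriv}, $[\Leb]\neq0$. This class spans an invariant line with exponent $d$, so the finite exponents of $\bar H_y=H_y/\C[\Leb]$ are the $\nu_i$ with $i\ge2$. Choose a linear map $s_y$ from $H_y$ to local measures with $[s_yv]=v$ and $s_y[\Leb]=\Leb$. Fix $k\ge1$ and set
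$$J_y=H_y\oplus\bigoplus_{0<|a|<k}\bar H_y,\qquad\iota_yv=\sum_{|a|<k}\partial^as_yv_a.$$
This is well defined because the derivatives of $\Leb$ vanish. For a local measure $U$ and $|a|<k$, repeated use of Lemma \ref{lem:div} gives classes $v_b$ and local measures $U_b$ with
\begin{equation}\label{eq:taylor}
\partial^aU=\partial^as_y[U]+\sum_{|a|<|b|<k}\partial^bs_yv_b+\sum_{|b|=k}\partial^bU_b.
\end{equation}
Apply this to $\cL\iota_yv$ for $v$ in a basis of $J_y$. We obtain linear maps $A_y:J_y\to J_{\sigma y}$ and $E_y$ such that
\begin{equation}\label{eq:jet}
\cL\iota_y=\iota_{\sigma y}A_y+E_y,\qquad\|E_yv\|_{k,T}\lesssim T^{d-k}|v|\quad(T\ge1).
\end{equation}
All choices can be made to depend only on $(y_1,\Gamma_y,\Gamma_{\sigma y})$. So $A_y$ takes finitely many values and the constants are uniform in $y$. The cocycle $A$ is block triangular, with diagonal blocks induced by $\theta_{y_1}^{|a|}\Theta_y$. Its finite Lyapunov exponents are therefore the $\nu_i$, coming from $H_y$, and the $\nu_i-l$ with $i\ge2$ and $0<l<k$, coming from the other blocks.

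\begin{proposition}\label{prop:smooth}
For almost every $x$ and every $f\in\tlc(\Omega_x)$, part (i) of Theorem \ref{thm:main} holds. If $\alpha(f)$ is finite, then $\|f\|_{k,T}=T^{\alpha(f)+o(1)}$ for all large $k$.
\end{proposition}
\begin{proof}
\emph{Step 1: equivariant fields.} A bounded measurable matrix cocycle over an invertible ergodic system has a measurable equivariant splitting into Lyapunov subspaces, even if the matrices are singular \cite[Theorem 4.1]{FLQ}. (Pad the $A_y$ with zeros to make their size constant.) Write $J_y=J_y^-\oplus\bigoplus_{\kappa>d-k}J_y^\kappa$, where $J^\kappa$ has exponent $\kappa$ and $J^-$ collects the exponents $\le d-k$. On $J^\kappa$ the function $\log|\det A|$ is integrable, because $\kappa$ is finite. So $A$ is invertible there, and the two-sided Oseledets theorem gives the same exponent in backward time.

For $v\in J_y^\kappa$ let $v_{-l}\in J^\kappa_{\sigma^{-l}y}$ be its $l$-th preimage, and put
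$$\Pi_yv=\iota_yv+\sum_{l\ge1}\cL^{l-1}E_{\sigma^{-l}y}v_{-l}.$$
By \eqref{eq:scale} and \eqref{eq:jet}, the $\|\cdot\|_{k,T}$ norm of the $l$-th term is at most
$$T^{d-k}\exp\big(l(d-k-\kappa+o(1))\lambda_1/d\big).$$
Hence the series converges and $\|\Pi_yv-\iota_yv\|_{k,T}\lesssim T^{d-k}$ for $T\ge1$. By \eqref{eq:jet}, $\cL\Pi_y=\Pi_{\sigma y}A_y$.

The seminorm $v\mapsto\|\Pi_yv\|_{k,1}$ depends measurably on $y$, and its kernel $\ker\Pi_y$ is an invariant subbundle. The quotient $J^\kappa/\ker\Pi$ has the single exponent $\kappa$. On a set of $y$ of positive measure, the seminorm is uniformly comparable with the quotient norm. Let $n_i$ be the visiting times of $x$ to this set, so that $n_{i+1}/n_i\to1$. If $v\in J_x^\kappa$ and $\Pi_xv\ne0$, then
$$\|\Pi_xv\|_{k,L_{n_i}}=\|\Pi_{\sigma^{n_i}x}A^{(n_i)}v\|_{k,1}=L_{n_i}^{\kappa+o(1)},$$
where $A^{(n)}=A_{\sigma^{n-1}x}\cdots A_x$. By \eqref{eq:scale} this extends to all scales:
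\begin{equation}\label{eq:dichotomy}
\Pi_xv=0\qquad\text{or}\qquad\|\Pi_xv\|_{k,T}=T^{\kappa+o(1)}.
\end{equation}
For $v\in J_x^-$, iterating \eqref{eq:jet} gives
$$\|\iota_xv\|_{k,L_n}\lesssim\sum_{l\le n}(L_n/L_l)^{d-k}|A^{(l)}v|\le L_n^{d-k+o(1)}.$$

\emph{Step 2: expansion of $f$.} Replacing $(x,f)$ by $(\sigma^nx,\cL^nf)$ changes no exponent, so assume that $f$ is a local measure. By \eqref{eq:taylor}, $f$ equals $\iota_xv$ plus $k$-th derivatives of local measures, where $v_0=[f]$. Let $v^\kappa$ be the components of $v$. By Step 1 and \eqref{eq:deriv},
$$\Big\|f-\sum_{\kappa>d-k}\Pi_xv^\kappa\Big\|_{k,T}\le T^{d-k+o(1)}.$$
By \eqref{eq:dichotomy}, either $\|f\|_{k,T}\le T^{d-k+o(1)}$, or $\|f\|_{k,T}=T^{\kappa+o(1)}$ for some $\kappa$ with $v^\kappa\ne0$. If $\alpha(f)$ is finite, the second case holds for $k>d-\alpha(f)$. These exponents $\kappa$ decrease to $\alpha(f)$ as $k$ grows, and only finitely many numbers $\nu_i-l$ lie above any given level. So $\kappa=\alpha(f)$ for all large $k$.

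Let $\beta\ge\nu_2-1$ be real. The subspace of $J_x$ on which $A$ has exponent at most $\beta$ is contained in the subspace on which $v_0$ has exponent at most $\beta$ under $\Theta$. Both have codimension $\#\{i:\nu_i>\beta\}$, so they coincide. This gives $\alpha(f)\le\max\{\nu(f),\nu_2-1\}$.

\emph{Step 3: the bound $\nu(f)\le\alpha(f)$.} Let $\phi$ be a smooth bump of integral one whose support is small compared with the thickness of all collars. For large $n$, the restriction of $(\cL^nf)*\phi$ to a tile depends only on the collared type, and it is $O(\|f\|_{k,L_n})$ pointwise. This function is cohomologous to $\cL^nf$, since $\delta_0-\phi$ is the divergence of a compactly supported vector measure. So $[f]_n$ has the same image in the direct limit as a vector of norm $O(\|f\|_{k,L_n})$. The kernel of $H_y\to H^d(\Omega_y;\C)$ is finite dimensional, so it is killed after finitely many steps, say $r(y)$. By recurrence there is an $r_0$ with $r(\sigma^nx)\le r_0$ for infinitely many $n$. For these $n$ we have $|[f]_{n+r_0}|\lesssim\|f\|_{k,L_n}$, and the claim follows.
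\end{proof}

\begin{remark}
The shifted exponents do occur. If $\alpha(f)<d$, then $\max_i\alpha(\partial_if)=\alpha(f)-1$, although each $\partial_if$ has class zero. Integration by parts gives one inequality. For the other, integrate the identity $\frac{d}{dT}\int w(s)f_\cT(Ts)\,ds=\sum_i\int s_iw(s)\,\partial_if_\cT(Ts)\,ds$ from $T$ to $\infty$.
\end{remark}

\section{Ergodic integrals}\label{sec:erg}
Fix $x$ as in Lemma \ref{lem:good} and Proposition \ref{prop:smooth}, and $f\in\tlc(\Omega_x)$. Trivially $\|f\|_{k,r}\lesssim r^d$. So if $\alpha(f)<\beta\le d$ and $k$ is large, then
\begin{equation}\label{eq:allscales}
\|f\|_{k,r}\lesssim r^\beta\qquad\text{for all }r>0.
\end{equation}
Given $k$, fix an even smooth $\phi$, supported in a cube inside $\Ball_1$, with integral one and vanishing moments of orders $1,\dots,k$. Put $\phi_s=s^{-d}\phi(\cdot/s)$. For a compactly supported $w\in L^1$, let $|w|_l$ be the total mass of its derivatives of order $l$, which is infinite unless they are measures. A bounded set $B$ has finite perimeter exactly when $|\one_B|_1<\infty$.

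\subsection{Upper bound}
\begin{lemma}\label{lem:smoothing}
Let $1\le l\le k$ and $\beta>d-l$. Suppose that $\|f\|_{k,r}\le Y(r/T)^\beta$ for $0<r\le T$. Then for all $\cT$ and $0<\delta\le1$,
$$\langle f_\cT,(w-w*\phi_\delta)(\cdot/T)\rangle\lesssim Y\delta^{\beta+l-d}|w|_l,\qquad\langle f_\cT,w(\cdot/T)\rangle\lesssim Y(|w|_0+|w|_l).$$
\end{lemma}
\begin{proof}
The moments of $\phi_{1/2}-\phi$ of order less than $l$ vanish. So this function equals $\sum_{|a|=l}\partial^a\psi_a$ for some $\psi_a\in C_c^\infty(\Ball_1)$, and
$$w*(\phi_{s/2}-\phi_s)=s^{l-d}\sum_a\partial^aw*\psi_a(\cdot/s).$$
After dilation by $T$, its pairing with $f_\cT$ is $\lesssim s^{l-d}|w|_l\|f\|_{k,sT}\le Ys^{\beta+l-d}|w|_l$. Summing over $s=2^{-i}\delta$ gives the first bound. For the second, take $\delta=1$ and note that $w*\phi$ contributes $O(|w|_0\|f\|_{k,T})$.
\end{proof}

\subsection{Lower bound}
Suppose $\alpha(f)$ is finite, and let $l$ be the least integer larger than $d-\alpha(f)$. Call a compactly supported $w\in L^1$ \textbf{admissible} if $\int w\neq0$ and $|w|_l<\infty$.

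\begin{proposition}\label{prop:lower}
For $\Prob_x$-almost every $\cT$, all admissible $w$ satisfy
$$\limsup_{T\to\infty}\frac{\log|\langle f_\cT,w(\cdot/T)\rangle|}{\log T}\ge\alpha(f).$$
For every $\cT$ and every admissible $w$, the inequality holds for some translate of $w$.
\end{proposition}
\begin{proof}
We first build a limit object which does not depend on $w$ or $\cT$. Choose $\beta\in(d-l,\alpha(f))$, and $k\ge l$ so large that $Y_n=\|f\|_{k,L_n}=L_n^{\alpha(f)+o(1)}$. The sequence $\log(Y_nL_n^{-\beta})$ grows linearly, and its increments are bounded above by \eqref{eq:scale}. Its running maximum thus increases by a bounded amount at each record, so the record times have positive lower density. (This is the argument of Pliss's lemma.) Choose $\mathcal G$ in Lemma \ref{lem:good} so that it contains infinitely many record times, and consider only these $n$. By \eqref{eq:scale} and the trivial bound for $r\le1$,
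$$\|f\|_{k,r}\lesssim Y_n(r/L_n)^\beta\qquad(0<r\le L_n).$$
By Lemma \ref{lem:smoothing}, the functionals $F_{n,\cS}(w)=Y_n^{-1}\langle f_\cS,w(\cdot/L_n)\rangle$ satisfy
\begin{equation}\label{eq:tight}
F_{n,\cS}(w-w*\phi_\delta)\lesssim\delta^{\beta+l-d}|w|_l,\qquad F_{n,\cS}(w)\lesssim|w|_0+|w|_l,
\end{equation}
uniformly in $n$ and $\cS\in\Omega_x$.

By the definition of $Y_n$, we have $|F_{n,\cS}(w_n)|\ge\frac12$ for some $\cS$ and some $w_n\in C_c^\infty(\Ball_1)$ with $\|w_n\|_{C^k}\le1$. By \eqref{eq:tight}, $|F_{n,\cS}(w_n*\phi_{\delta_0})|\ge\frac14$ for a fixed small $\delta_0$. Hence $\cS$ has a translate $\cS_n$ such that $F_n=F_{n,\cS_n}$ satisfies $|F_n(\phi_{\delta_0})|\gtrsim1$. Pass to a subsequence along which $F_n$ converges to a distribution $F$. Then $F(\phi_{\delta_0})\ne0$.

Call $z$ a \emph{limit position} of $\cT$ if $\cT$ matches $\cS_{n_i}$ at $(n_i,z_i)$ for some $n_i\to\infty$ in this subsequence and some $z_i\to z$. By Lemma \ref{lem:good}(a), every tiling has a limit position. Let $V\subset\Ball_1$ be a closed ball. The set of tilings with a limit position in $V$ is translation invariant, since translating $\cT$ by $t$ changes $z_i$ by $t/L_{n_i}$. It has positive measure by Lemma \ref{lem:good}(b) and Fatou's lemma, and so it has full measure. Thus, for almost every $\cT$, the limit positions are dense in $\Ball_1$.

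Now let $w$ be admissible, and put $G_{n,s}(z)=F_n(w((\cdot-z)/s))$. For fixed $s>0$ these functions converge locally uniformly to a continuous function $G_s$. Indeed, this is true after mollifying $w$, and \eqref{eq:tight} controls the error uniformly. As $s\to0$,
$$s^{-d}\int G_s\,\phi_{\delta_0}\longrightarrow F(\phi_{\delta_0})\int w\ne0.$$
Fix $s$ so small that $w(\cdot/s)$ is supported in $\Ball_1$ and the open set $O=\{z\in\Ball_1:G_s(z)\ne0\}$ is nonempty. Suppose $z$ is a limit position of $\cT$ and $z+s\tau\in O$. For large $i$ we have $f_\cT(t)=f_{\cS_{n_i}}(t+L_{n_i}z_i)$ whenever $|t+L_{n_i}z_i|\le2L_{n_i}$. Therefore
$$\Big|\Big\langle f_\cT,w\Big(\frac{\cdot}{sL_{n_i}}-\tau\Big)\Big\rangle\Big|=Y_{n_i}|G_{n_i,s}(z_i+s\tau)|\gtrsim Y_{n_i}=L_{n_i}^{\alpha(f)+o(1)}.$$
For every $\cT$ there is such a pair $(z,\tau)$. If the limit positions are dense in $\Ball_1$, we can take $\tau=0$.
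\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Part (i) is Proposition \ref{prop:smooth}. Since $\nu_2\le d$, it shows that $\max\{\alpha(f),d-1\}=\max\{\nu(f),d-1\}$. Part (ii) is trivial if $\alpha(f)=d$. Otherwise apply \eqref{eq:allscales} and Lemma \ref{lem:smoothing} with $w=\one_B$, $l=1$ and any $\beta\in(\max\{\alpha(f),d-1\},d)$. If $\nu(f)>d-1$, then $\alpha(f)=\nu(f)$ and the indicator of every domain is admissible. So (iii) follows from (ii) and Proposition \ref{prop:lower}.\qed

\section{Curved averaging sets}\label{sec:oval}
In this section $d\ge2$ and $B$ is an oval with gauge $g$.

\subsection{Thin shells}
A large oval crosses many supertiles of each type, and by curvature it crosses most of them in different ways. When these crossings are moved to a single supertile, they are almost orthogonal. This is the source of the cancellation.

\begin{proposition}\label{prop:shell}
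Let $\varepsilon>0$, and let $\psi=\Psi^{(M)}$, where $\Psi$ is smooth and supported in $[-1,1]$ and $M$ is large in terms of $\varepsilon$ and $d$. Let $0<r\le 2T/3$ and $R=T/r$, and assume $rR^{1/4}\ge1$. If $G$ is bounded, measurable and $\cT$-equivariant of range $rR^{1/4}$, then
$$\int\psi\Big(\frac{g(t)-T}{r}\Big)G(t)\,dt\lesssim r^dR^{\gamma_d+\varepsilon}\|G\|_\infty.$$
\end{proposition}
\begin{proof}
We may assume that $R$ is large and $\|G\|_\infty=1$. Rescale space, together with the tiling, by $1/r$. We must then bound $\int\psi(g-R)G$ by $R^{\gamma_d+\varepsilon}$. Set
$$(\ell_1,\ell_2)=(R^{1/3},R^{1/2})\ \text{ if }d=2,\qquad(\ell_1,\ell_2)=\big(R^{\frac{d+1}{2d+3}},R^{\frac{d+2}{2d+3}}\big)\ \text{ if }d\ge3.$$
In both cases
\begin{equation}\label{eq:params}
\ell_1\le\sqrt R\le\ell_2\le R/\ell_1,\qquad(\ell_2/\ell_1)^{d+1}=R/\ell_2,\qquad R^m\ell_1^{1/2}\ell_2^{-m/2}=R^{\gamma_d}.
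\end{equation}
The ratios $L_{n+1}/L_n$ are bounded, so there are two levels whose rescaled supertiles have diameters comparable to $\ell_1$ and $\ell_2$. Call these \emph{small} and \emph{large} tiles. Since $\ell_1\ge R^{1/3}$, the restriction of $G$ to a small tile with puncture $p$ and collared type $c$ has the form $G_c(\cdot-p)$, and $\|G_c\|_2\lesssim\ell_1^{d/2}$.

Fix $\chi\in C_c^\infty(\R^d)$ equal to one on a large ball, and put
$$K_p(u)=\psi(g(p+u)-R)\,\chi(u/\ell_1).$$
Then $\|K_p\|_2^2\lesssim\ell_1^m$, and $K_p=0$ unless $g(p)-R\lesssim\ell_1$. Our integral is $\sum_c\int G_c\sum_pK_p$, the inner sum being over the punctures of type $c$ with $K_p\ne0$. Split these into boundedly many sets $\Lambda$, in each of which the vectors $\nabla g(p)$ make acute angles with one another. By the Cauchy--Schwarz inequality and \eqref{eq:params}, it is enough to prove, with $\eta=\varepsilon/m$, that
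\begin{equation}\label{eq:goal}
\Big\|\sum_{p\in\Lambda}K_p\Big\|_2^2\lesssim\Big(\frac{R^{1+\eta}}{\ell_1\ell_2}\Big)^mR^m.
\end{equation}
Near $\partial(RB)$, the derivatives of $g$ of order $j$ are $O(R^{1-j})$.

\emph{Distant tiles.} Let $p,q\in\Lambda$ with $|p-q|\ge R^{1+\eta}/\ell_1$. As the Gauss map is bi-Lipschitz, the angle between $\nabla g(p)$ and $\nabla g(q)$ is $\gtrsim R^\eta/\ell_1$. So there is a unit vector $v\perp\nabla g(q)$ with $|v\cdot\nabla g(p)|\gtrsim R^\eta/\ell_1$. Consider a line $u=u_0+\ell_1sv$ in the support of $\chi(\cdot/\ell_1)$, and recall that $\ell_1^2\le R$. All $s$-derivatives of $g(q+u)$ of positive order are $O(1)$. The first derivative of $g(p+u)$ has size $\gtrsim R^\eta$, and its higher derivatives are $O(1)$. Integrating by parts $M$ times in $s$, using $\psi=\Psi^{(M)}$, gives $\langle K_p,K_q\rangle\lesssim\ell_1^dR^{-\eta M}$. For large $M$, all these pairs together contribute $O(1)$.

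For a large tile $P$ put $K_P=\sum_{p\in\Lambda\cap P}K_p$. The large tiles which meet $\Lambda$ lie within $O(\ell_2)$ of $\partial(RB)$. So each has $O((R^{1+\eta}/\ell_1\ell_2)^m)$ others within distance $R^{1+\eta}/\ell_1$. Thus \eqref{eq:goal} will follow from
\begin{equation}\label{eq:goal2}
\sum_P\|K_P\|_2^2\lesssim R^m.
\end{equation}

\emph{Nearby tiles.} If $p$ and $q$ lie in the same large tile and $u\lesssim\ell_1$, then
$$g(p+u)-g(q+u)=g(p)-g(q)+O(\ell_1\ell_2/R).$$
So $K_p$ and $K_q$ have disjoint supports unless $g(p)-g(q)\lesssim1$. Call such a pair \emph{close}. To prove \eqref{eq:goal2} it suffices to show that there are $O((R/\ell_1)^m)$ close pairs. This is clear for the pairs with $p=q$.

The way a large tile is divided into small tiles depends only on its type. Fix the type and the positions of $p\neq q$ in it. This fixes $v=q-p$. If the pair is close, then $\nabla g(p)\cdot v\lesssim1+|v|^2/R$. So the normal at $p$ lies within $O(\vartheta)$ of the great sphere $v^\perp$, where $\vartheta=1/|v|+\ell_2/R$. The corresponding part of $\partial(RB)$ has an $O(\ell_2)$-neighborhood of volume $O(\ell_2R^m\vartheta)$, again because the Gauss map is bi-Lipschitz. The number of large tiles in which this pair is close is therefore
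$$\lesssim(R/\ell_2)^m\vartheta\lesssim(R/\ell_2)^{m-1}\,\ell_2/|v|,$$
where we used $R/\ell_2\le\ell_2$ and $|v|\lesssim\ell_2$. The punctures of small tiles are $\gtrsim\ell_1$ apart and $d\ge2$, so the sum of $\ell_2/|v|$ over all pairs of positions is $O((\ell_2/\ell_1)^{2d})$. By \eqref{eq:params}, the number of close pairs with $p\ne q$ is
$$\lesssim(R/\ell_2)^{m-1}(\ell_2/\ell_1)^{2d}=(R/\ell_1)^m.$$
This proves \eqref{eq:goal2}.
\end{proof}

\subsection{Spectral measures}
Let $\varsigma_f$ be the spectral measure of $f$, so that $\|\int w(t)f\circ\varphi_t\,dt\|_2^2=\int|\widehat w|^2d\varsigma_f$. Write $S_Tf=\int_{TB}f\circ\varphi_t\,dt$ and
$$\mathcal E_s(R)=R^{2d}\int(1+R|\xi|)^{2s-2d}\,d\varsigma_f(\xi).$$

\begin{lemma}\label{lem:spectral}
Let $f\neq0$ and $R\ge1$.
\begin{enumerate}
\item[(a)] $\frac1R\int_0^R\|S_Tf\|_2^2\,dT$ is comparable to $\mathcal E_{m/2}(R)$.
\item[(b)] If $\frac d2<s\le\frac{d+1}{2}$, then $\|\sup_{R\le T\le2R}|S_Tf|\,\|_2^2\lesssim\mathcal E_s(R)$.
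\item[(c)] If $0\le s<d$, then $\mathcal E_s(R)=R^{2\max\{\alpha(f),s\}+o(1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\widehat{\one_{RuB}}(\xi)=R^d\,\widehat{\one_{uB}}(R\xi)$. For (a) we must show that $\int_0^1|\widehat{\one_{uB}}(\zeta)|^2du$ is comparable to $(1+|\zeta|)^{-d-1}$. The upper bound is immediate from \eqref{eq:phase}. For bounded $\zeta$, the lower bound holds because $\widehat{\one_B}(0)\ne0$. For large $\zeta$, expand the square in \eqref{eq:phase} over $\frac12\le u\le1$. The cross term oscillates with frequency $h(\zeta)+h(-\zeta)\gtrsim|\zeta|$, so its integral is of lower order.

For (b), let $\chi\in C_c^\infty(0,3)$ equal one on $[1,2]$. By \eqref{eq:phase}, the norm of $u\mapsto\chi(u)\widehat{\one_{uB}}(\zeta)$ in the Sobolev space $W^{j,2}(\R)$ is $O((1+|\zeta|)^{j-(d+1)/2})$ for $j=0,1$. By interpolation this also holds for $j=s-m/2\in(\frac12,1]$. So the squared $W^{j,2}$ norm of $u\mapsto\chi(u)S_{Ru}f(\cT)$ has mean $O(\mathcal E_s(R))$. Since $j>\frac12$, this norm controls the supremum.

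The upper bound in (c) is trivial if $\alpha(f)=d$. Otherwise let $\max\{\alpha(f),s\}<\beta<d$. Applying \eqref{eq:allscales} to a test function with $|\widehat w|\gtrsim1$ on $\Ball_1$ gives $\varsigma_f(\Ball_{1/r})\lesssim r^{2\beta-2d}$ for all $r>0$. Summing over dyadic annuli gives $\mathcal E_s(R)\lesssim R^{2\beta}$.

Since $\varsigma_f\neq0$, we have $\mathcal E_s(R)\gtrsim R^{2s}$. It remains to prove $\mathcal E_s(R)\ge R^{2\alpha(f)-o(1)}$ when $\alpha(f)$ is finite. Take $k\ge d$ large. By Proposition \ref{prop:smooth}, for each $R$ there are $\cS$ and $w\in C_c^\infty(\Ball_1)$ with $\|w\|_{C^{k+1}}\le1$ and $|\langle f_\cS,w(\cdot/R)\rangle|=R^{\alpha(f)+o(1)}$. The gradient of $z\mapsto\langle f_{\cS-Rz},w(\cdot/R)\rangle$ is $\lesssim\|f\|_{k,R}=R^{\alpha(f)+o(1)}$. So this function keeps half of its size on a ball $|z|\le\varrho$, where $\varrho=R^{-o(1)}\le1$. Let $n$ be the first element of a fixed set $\mathcal G$ from Lemma \ref{lem:good} with $L_n\ge R$. As $\mathcal G$ has positive density, $L_n=R^{1+o(1)}$. Lemma \ref{lem:good}(b), with $V=\Ball_{\varrho R/L_n}$, shows that $|\langle f_\cT,w(\cdot/R)\rangle|\ge R^{\alpha(f)-o(1)}$ on a set of measure $R^{-o(1)}$. Since $\widehat w(\xi)\lesssim(1+|\xi|)^{-d}$, we get
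$$\mathcal E_s(R)\gtrsim R^{2d}\int|\widehat w(R\xi)|^2d\varsigma_f(\xi)\ge R^{2\alpha(f)-o(1)},$$
as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:oval}}
Part (iii) follows from Lemma \ref{lem:spectral}(a) and (c). The upper bound in (ii) follows from (b) and (c), by Chebyshev's inequality and the Borel--Cantelli lemma along $R=2^i$. For the lower bound, take a nonnegative $\eta\in C_c^\infty(1,2)$ of integral one. The function $w=\int\eta(u)\one_{uB}\,du$ is smooth, hence admissible, and $|\langle f_\cT,w(\cdot/R)\rangle|\le\sup_{R\le T\le2R}|S_Tf(\cT)|$. Now apply Proposition \ref{prop:lower}.

In (i) we may assume $\beta<d$ and $T$ large. Fix a small $\varepsilon<\beta-\gamma_d$, and then large $M$ and $k$. Choose a smooth $\Xi$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$, such that the moments of $\Xi'$ of orders $1,\dots,M$ vanish. Then $\psi(s)=\Xi(2s)-\Xi(s)$ is as in Proposition \ref{prop:shell}. Away from $\partial(TB)$,
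\begin{equation}\label{eq:shells}
\one_{TB}=\Xi\Big(\frac{g-T}{T/2}\Big)+\sum_{r=2^{-i}T,\ i\ge1}\psi\Big(\frac{g-T}{r}\Big),
\end{equation}
and the partial sums are uniformly bounded. The first term is the dilate of a fixed smooth function, so it contributes $O(T^\beta)$ by \eqref{eq:allscales}. Let $I_r$ be the integral of $f_\cT$ against the term with index $r$.

If $r<T^{-\varepsilon}$, integrate by parts $M$ times along rays from the origin. The derivatives of $f_\cT$ are bounded, so $I_r\lesssim T^mr^M$. These terms sum to $O(1)$.

If $r\ge T^{-\varepsilon}$, let $G=f_\cT*\phi_{rT^{-\varepsilon}}$. The derivatives of $\psi((g-T)/r)$ of order $k$ are $O(r^{-k})$. By the moment conditions on $\phi$, replacing $f_\cT$ by $G$ changes $I_r$ by $O(T^{d-\varepsilon k})=O(1)$. By \eqref{eq:allscales}, $\|G\|_\infty\lesssim r^{\beta-d}T^{d\varepsilon}$. The range of $G$ is $rT^{-\varepsilon}+O(1)\le r(T/r)^{1/4}$. Proposition \ref{prop:shell} gives
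$$I_r\lesssim 1+T^{d\varepsilon}r^\beta(T/r)^{\gamma_d+\varepsilon}\lesssim T^{\beta+d\varepsilon}.$$
There are $O(\log T)$ such terms. Since $\varepsilon$ and $\beta>\max\{\alpha(f),\gamma_d\}$ are arbitrary, (i) follows.\qed

\begin{proof}[Proof of Corollary \ref{cor:count}]
Let $U_\cT=\sum_{\mathcal P+z\subset\cT}\delta_z-c_{\mathcal P}\Leb$. For large $n$ the field $\cL^nU$ is a local measure. Choose $c_{\mathcal P}$ so that its class has exponent at most $\nu_2$. Step 2 in the proof of Proposition \ref{prop:smooth} applies to any local measure, so $\|U\|_{k,r}\lesssim\max\{1,r^\beta\}$ for large $k$.

Put $r_0=T^{1-d/(1+\gamma_d)}$. The count is monotone in $T$. So, at a cost of $O(r_0T^{m})=O(T^{d\gamma_d/(1+\gamma_d)})$, it suffices to bound smooth averages of $U_\cT(T'B)$ over $T'\in[T-r_0,T]$ and over $T'\in[T,T+r_0]$. Use \eqref{eq:shells} with $g-T'$ in place of $g-T$. The first term again contributes $O(T^\beta)$. After averaging, the term with index $r$ is $O((r/r_0)^M)$ pointwise, so the terms with $r<r_0T^{-\varepsilon}$ contribute $O(1)$. For the others $r(T/r)^{1/4}\to\infty$, because $d/(1+\gamma_d)<\frac43$. The argument above bounds each of them by
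$$CT^{d\varepsilon}\max\{1,r^\beta\}(T/r)^{\gamma_d+\varepsilon}\lesssim T^{\beta+O(\varepsilon)},$$
and the result follows as before.
\end{proof}

\section{Examples}\label{sec:ex}
\subsection{A quadratic sum with missing digits}
Given a base $Q$ and a set of digits $\cA$, let $\cA_n$ be the set of integers in $[0,Q^n)$ whose $n$ digits all lie in $\cA$. Put
$$Z_p(u)=\sum_{k\in\cA_{2p}}e\Big(\frac{(k+u)^2}{Q^{2p}}\Big).$$
The next lemma shows that this sum can be nearly as large as $(Q^{2p})^{3/4}$.

\begin{lemma}\label{lem:digits}
There are constants $c,\delta\in(0,\frac12)$ such that, for arbitrarily large $Q$, some $\cA\subset[0,\delta Q)$ satisfies $|\cA|\ge cQ$ and, for all $p\ge0$,
$$|Z_p(0)|\ge(cQ^{3/2})^p,\qquad\sup_{[0,\delta]}|Z_p'|\le|Z_p(0)|.$$
\end{lemma}
\begin{proof}
Let $1/\delta$ be a large integer, to be fixed below, and let $Q$ be a multiple of it. For sets of digits $X,Y\subset[0,\delta Q)$ write $\Delta(X,Y)=\sum_{k\in X,l\in Y}e(2kl/Q)$ and $\Delta(X)=\Delta(X,X)$. We start with a standard discrepancy argument. By Khintchine's inequality there are signs with $\sum_{l<\delta Q}|\sum_{k<\delta Q}\pm e(2kl/Q)|\gtrsim(\delta Q)^{3/2}$. Let $X$ be the set of $k$ with a suitable sign, and $Y$ the set of $l$ for which $\Delta(X,\{l\})$ lies in a suitable quadrant. Then $|\Delta(X,Y)|\gtrsim(\delta Q)^{3/2}$. Since
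$$2\Delta(X,Y)=\Delta(X\cup Y)+\Delta(X\cap Y)-\Delta(X\setminus Y)-\Delta(Y\setminus X),$$
there is a set $\cA$ for which $\Delta=\Delta(\cA)$ satisfies $|\Delta|\ge c_0(\delta Q)^{3/2}$, with $c_0>0$ absolute.

Write $k\in\cA_{2p}$ as $k_0+Qk'+Q^{2p-1}l$, with $k_0,l\in\cA$ and $k'\in\cA_{2p-2}$, and put $u'=(k_0+u)/Q$. Then
$$\frac{(k+u)^2}{Q^{2p}}\equiv\frac{(k'+u')^2}{Q^{2p-2}}+2lu'\pmod1.$$
Hence
$$Z_p(u)=\sum_{k\in\cA}W_k(u)\,Z_{p-1}\Big(\frac{k+u}{Q}\Big),\qquad W_k(u)=\sum_{l\in\cA}e\Big(\frac{2l(k+u)}{Q}\Big).$$
Note that $\sum_{k\in\cA}W_k(0)=\Delta$, and that $u\mapsto(k+u)/Q$ maps $[0,\delta]$ into itself. The numbers $2l$ are distinct modulo $Q$. So Parseval's identity on $\Z/Q\Z$ and the Cauchy--Schwarz inequality give
$$\sum_{k\in\cA}|W_k(u)|\le S,\qquad\sum_{k\in\cA}|W_k'(u)|\le4\pi\delta S,\qquad\text{where }S=\sqrt Q\,|\cA|\le\frac{|\Delta|}{c_0\sqrt\delta}.$$
In particular $|\cA|\ge|\Delta|/\sqrt Q\ge c_0\delta^{3/2}Q$. Fix $\delta$ so small that $4\pi\delta\le1$ and $(8\pi+1)\sqrt\delta\le c_0/2$. Then $(8\pi+1)\delta S\le|\Delta|/2$.

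The derivative bound holds for $Z_0(u)=e(u^2)$. Suppose it holds for $Z_{p-1}$, and let $z=|Z_{p-1}(0)|$. Then
$$|Z_p(0)|\ge|\Delta|z-\delta Sz\ge\frac{|\Delta|z}{2},\qquad\sup_{[0,\delta]}|Z_p'|\le8\pi\delta Sz+\frac{Sz}{Q}\le\frac{|\Delta|z}{2}.$$
Both claims follow by induction.
\end{proof}

\subsection{The tilings}
Take $Q$ large and $\cA$ as in Lemma \ref{lem:digits}. Define a substitution of length $Q$ on unit intervals with colors $-1,0,1$. The image of the color $a$ has $a$ in the positions of $\cA$, has $1$ in position $Q-4$, has $-1$ in position $Q-2$, and has $0$ elsewhere. So every image ends in $0,1,0,-1,0$, and the substitution is primitive. A level-$n$ supertile of color $a$ has color $a$ in the positions of $\cA_n$, and its other colors do not depend on $a$. The level-$n$ supertiles of colors $\pm1$ are thus different but share their last $Q^{n-1}$ tiles. In a periodic tiling this is impossible for large $n$, so the substitution is aperiodic.

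Let $\Omega$ be the tiling space of the product of $d$ copies of this substitution, which acts on $3^d$ colored cubes. This is a type H family with $N=1$. Each $\cT\in\Omega$ is a product of one-dimensional tilings $\cT_1,\dots,\cT_d$.

Let $\rho$ be the convolution of seven copies of $8\cdot\one_{[0,1/8]}$ with a smooth probability density supported in $(0,\frac18)$. It is a smooth probability density supported in $(0,1)$, and $\widehat\rho$ vanishes to order seven at $\pm8$. Put $G_i(t)=\sum a\,\rho(t-v)$, where the sum is over the tiles $[v,v+1]$ of $\cT_i$ and $a$ is the color. With $\zeta_0=(4,0,\dots,0,1)$ and $v$ now any vertex of $\cT$, define
$$(f_1)_\cT(t)=e(\zeta_0\cdot(t-v))\,G_1(t_1),\qquad(f_2)_\cT(t)=e(t_d-v_d)\,G_1(t_1)\cdots G_m(t_m).$$
Both functions lie in $\tlc(\Omega)$ and satisfy $\partial_df=2\pi if$. Integrating by parts gives $\|f\|_{k,T}\lesssim T^{d-k}$, so both have smooth exponent $-\infty$.

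Fix $\chi\in C_c^\infty(-1,2)$ equal to one on $[0,1]$. For an integer $q\ge3$ and an even integer $j>0$ put
$$n=(q-1)j,\qquad R=\tfrac12Q^{qj},\qquad I_i(z)=\int G_i(z+t)\,\chi(t/Q^n)\,e(-t^2/2R)\,dt.$$

\begin{lemma}\label{lem:focus}
Let $\varepsilon>0$, and let $Q$ be large in terms of $\varepsilon$. For every $\cT$, $i$, $q$ and $j$, every interval of length $2Q^{n+1}$ contains a point $z$ with $|I_i(z)|\ge R^{\frac34-\frac1{2q}-\varepsilon}$.
\end{lemma}
\begin{proof}
The interval contains five consecutive level-$n$ supertiles of colors $0,1,0,-1,0$. Let $z_\pm$ be the left endpoints of those of color $\pm1$. Then
$$I_i(z_+)-I_i(z_-)=2\sum_{k\in\cA_n}\int\rho(t-k)\,e(-t^2/2R)\,dt.$$
Let $2p=(q-2)j$, so that $n=2p+j$ and $2R=Q^{2p+2j}$. Write $t=Q^j(k'+u)$ with $k'\in\cA_{2p}$. The right side becomes the integral of $2\overline{Z_p(u)}$ against a positive measure on $[0,\delta]$ of mass $|\cA|^j$. By Lemma \ref{lem:digits}, its modulus is at least $2(1-\delta)(cQ)^j(cQ^{3/2})^p$. Finally $j+\frac32p=qj(\frac34-\frac1{2q})$, and the constants are absorbed by $R^{-\varepsilon}$ when $Q$ is large.
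\end{proof}

It remains to recover $I_i$ from ergodic integrals. From now on $Q$ and $q$ are fixed and $j\to\infty$. If $\mathfrak m=\widehat w$ with $w\in L^1$, write $\mathfrak m(D)G(z)=\int w(t)G(z+t)\,dt$. Then $I_i=\mathfrak p(D)G_i$, where
\begin{equation}\label{eq:chirp}
\mathfrak p(\xi)=R^{1/2}e(R\xi^2/2)\,\chi_j(Q^j\xi)
\end{equation}
and the $\chi_j$ form a bounded set of Schwartz functions. Indeed, Fourier inversion for $\chi$ and the Fresnel integral give
$$\chi_j(y)=e(-\tfrac18)\int\widehat\chi(-s)\,e\Big(\frac{Rs^2}{2Q^{2n}}+\frac{ys}{2}\Big)ds,$$
and $R\le Q^{2n}$. We use two elementary facts.
\begin{enumerate}
\item[(M1)] If $\mathfrak a_j$ is a bounded family of Schwartz functions, then the operators $\mathfrak a_j(Q^jD)$ are uniformly bounded on $L^\infty$. The class of multipliers $\mathfrak a_j(Q^j\xi)$ with support in a fixed compact set is preserved under multiplication by $e(\lambda b(\xi))$, if $b$ is smooth and real, $b(\xi)=O(|\xi|^l)$ at $0$, and $\lambda\in\R$ is $O(Q^{lj})$. This is because all derivatives of $y\mapsto\lambda b(Q^{-j}y)$ are $O((1+|y|)^l)$ there.
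\item[(M2)] If $G=G_1\otimes\dots\otimes G_l$, then $\|\mathfrak m(D)G\|_\infty$ is at most a constant times the $W^{l+1,1}$ norm of $\mathfrak m(\xi)\prod_i\widehat\rho(-\xi_i)$. This is because that norm bounds $(1+|t|)^{l+1}|\mathfrak m(D)\rho^{\otimes l}(t)|$.
\end{enumerate}
By (M2) and the rapid decay of $\chi_j$, multiplying $\mathfrak p^{\otimes l}$ by a fixed smooth cutoff equal to one near $0$ changes $\mathfrak p^{\otimes l}(D)G$ by $O(1)$.

\subsection{Proof of Theorem \ref{thm:example}}
It is enough to prove the bounds with $\varepsilon$ replaced by $2d\varepsilon$, for small $\varepsilon$.

\emph{Part (i).} Take $q=3$, so that $n=2j$ and $2R=Q^{3j}$. Fix $\cT$, and suppose that $S_Tf_1(\cT)\lesssim(1+T)^\gamma$ for all $T>0$. Let
$$\omega(\xi)=|\zeta_0+(\xi,0,\dots,0)|=\sqrt{(4+\xi)^2+1}.$$
Both $\omega'(0)$ and $\omega''(0)$ are positive. By Lemma \ref{lem:focus} there is a point $z=R\omega'(0)/\omega''(0)+O(Q^{2j})$ with $|I_1(z)|\ge R^{7/12-\varepsilon}$. Put $T_0=z/\omega'(0)$, which is comparable to $R$. Then
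\begin{equation}\label{eq:match}
z\xi+\tfrac12R\xi^2=T_0(\omega(\xi)-\omega(0))+\lambda\xi^2+T_0b(\xi),
\end{equation}
where $\lambda=O(Q^{2j})$ and $b$ is a fixed smooth function with $b(\xi)=O(|\xi|^3)$.

Let $\mathfrak k(\xi)=\chi_0(\xi)e(z\xi)\mathfrak p(\xi)$, where $\chi_0\in C_c^\infty(-1,1)$ equals one near $0$. Define $\mathfrak M$ on $(0,\infty)$ by $\mathfrak M(\omega(\xi))=\mathfrak k(\xi)$ for $|\xi|<1$, and $\mathfrak M=0$ elsewhere. By \eqref{eq:chirp}, \eqref{eq:match} and (M1),
$$\mathfrak M(s)=R^{1/2}e(T_0s)\,\mathfrak a_j\big(Q^j(s-\omega(0))\big)$$
for a bounded family of Schwartz functions $\mathfrak a_j$. Let $W(|t|)$ be the radial function on $\R^d$ with Fourier transform $\mathfrak M(|\zeta|)$. Write it in polar coordinates, use the analogue of \eqref{eq:phase} for the sphere, and integrate by parts in $s$. For every $M$ this gives
$$W'(T)\lesssim R^{1/2}(1+T)^{-m/2}Q^{-j}\big(1+Q^{-j}|T-T_0|\big)^{-M}.$$
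Therefore
$$\int W(|t|)(f_1)_\cT(t)\,dt=-\int_0^\infty W'(T)\,S_Tf_1(\cT)\,dT\lesssim R^{\frac12+\gamma-\frac m2}.$$
Up to a factor of modulus one, the left side is $(\mathfrak M\circ\omega)(D)G_1(0)$. Since $\omega$ is symmetric about $-4$, we have $\mathfrak M(\omega(\xi))=\mathfrak k(\xi)+\mathfrak k(-8-\xi)$. The first term contributes $I_1(z)+O(1)$. The second has height $O(R^{1/2})$ and is concentrated within $Q^{-j}$ of $-8$, where $\widehat\rho(-\xi)$ vanishes to order seven. Each derivative costs a factor $O(R)$. By (M2) it contributes $O(R^{5/2}Q^{-8j})=O(1)$. Hence $R^{7/12-\varepsilon}\lesssim1+R^{1/2+\gamma-m/2}$, and so $\gamma\ge\frac m2+\frac1{12}-\varepsilon$.

\emph{Part (ii).} Suppose that the support function of the oval $B$ satisfies
\begin{equation}\label{eq:contact}
h(\xi,1)=1+\tfrac12|\xi|^2+b(\xi),\qquad b(\xi)=O(|\xi|^q),
\end{equation}
for $\xi\in\R^m$ near $0$. For the unit ball this holds with $q=4$. For an oval with a paraboloidal cap as in the statement, $b$ vanishes near $0$ and $q$ is arbitrary. So it suffices to show the following: if $\gamma>0$ and $\{\cT:\dev(f_2,\cT,B)<\gamma\}$ is not meager, then $\gamma\ge m(\frac34-\frac1{2q}-\varepsilon)$.

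Under this assumption, for some $C$ the closed set $\{\cT:|S_Tf_2(\cT)|\le CT^\gamma\text{ for all }T\ge1\}$ has nonempty interior. It then contains all tilings with a certain supertile in a certain position. That supertile occurs at a common place in all supertiles of the next level, and these form a grid. So for any fixed $\cT$, the closed set contains $\cT-z$ for all $z$ in a coset of $P\Z^d$, where $P$ is a power of $Q$. With $G=G_1\otimes\dots\otimes G_m$, this says that
$$|\widehat{\one_{TB}}(D,1)G|\le CT^\gamma\qquad\text{on a coset of }P\Z^m,\text{ for all }T\ge1.$$

We average in $T$ to isolate the low frequencies. The function $h(\cdot,1)$ is convex with a strict minimum at $0$. Choose $\delta_1\in(0,1)$ so that $h(\xi,1)\le1+\delta_1$ implies $|\xi|\le1/(4P)$. Choose a Schwartz function $\eta$ with $\widehat\eta(0)=1$ and $\widehat\eta$ supported in $[-\delta_1,\delta_1]$. Put
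$$\mathfrak m(\xi)=\int_{R/2}^{2R}\eta(T-R)\,e(-T)\,\widehat{\one_{TB}}(\xi,1)\,dT.$$
Then $\mathfrak m(D)G\lesssim R^\gamma$ on the coset. Insert \eqref{eq:phase}. The amplitudes $T^da_\pm(T\xi,T)$ have $l$-th $T$-derivative $O(T^{m/2-l})$, uniformly in $\xi$, and so do their $\xi$-derivatives. Replace them by Taylor polynomials of high degree at $T=R$, and extend the integral to $\R$. This changes $\mathfrak m$ by $O(1)$ in $C^{m+1}(\R^m)$, and so changes $\mathfrak m(D)G$ by $O(1)$, by (M2). The terms from $a_-$ now involve derivatives of $\widehat\eta$ at $-h(-\xi,-1)-1<-1$, so they vanish. The terms from $a_+$ involve derivatives of $\widehat\eta$ at $h(\xi,1)-1$, and they add up to
$$\mathfrak m_0(\xi)=R^{m/2}e\big(R(h(\xi,1)-1)\big)\,\mathfrak b_R(\xi).$$
Here $\mathfrak b_R$ is supported in $|\xi|\le1/(4P)$ and is bounded in $C^\infty$. For large $R$ it satisfies $|\mathfrak b_R|\gtrsim1$ on a fixed neighborhood of $0$.

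The bounded function $\mathfrak m_0(D)G$ has spectrum in $|\xi|\le1/(4P)$ and is $O(R^\gamma)$ on a coset of $P\Z^m$. By the sampling formula, with a Schwartz interpolation kernel, it is $O(R^\gamma)$ everywhere. Let $\chi_0$ be a cutoff equal to one near $0$ and supported where $|\mathfrak b_R|\gtrsim1$. By \eqref{eq:chirp} and \eqref{eq:contact},
$$\chi_0\,\mathfrak p^{\otimes m}=\mathfrak n\,\mathfrak m_0,\qquad\mathfrak n(\xi)=\frac{\chi_0(\xi)}{\mathfrak b_R(\xi)}\,e(-Rb(\xi))\,\chi_j^{\otimes m}(Q^j\xi).$$
Since $R\le Q^{qj}$, (M1) shows that $\mathfrak n(D)$ is uniformly bounded on $L^\infty$. Hence
$$I_1(z_1)\cdots I_m(z_m)=\mathfrak p^{\otimes m}(D)G(z)\lesssim R^\gamma\qquad\text{for all }z\in\R^m.$$
Choosing each $z_i$ by Lemma \ref{lem:focus} and letting $j\to\infty$ gives $\gamma\ge m(\frac34-\frac1{2q}-\varepsilon)$.\qed

\begin{thebibliography}{CSW}

\bibitem[BY]{BY} A. Banaji and H. Yu, \emph{Fourier transform of nonlinear images of self-similar measures: quantitative aspects}, arXiv:2503.07508.

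\bibitem[BH]{BH} M. Bj\"orklund and T. Hartnick, \emph{Hyperuniformity and non-hyperuniformity of quasicrystals}, Math. Ann. \textbf{389} (2024).

\bibitem[BS]{BS} A. I. Bufetov and B. Solomyak, \emph{Limit theorems for self-similar tilings}, Comm. Math. Phys. \textbf{319} (2013), 761--789.

\bibitem[CSW]{CSW} J. Chen, E. M. Stoudenmire and S. R. White, \emph{Quantum Fourier transform has small entanglement}, PRX Quantum \textbf{4} (2023).

\bibitem[DHL]{DHL} V. Delecroix, P. Hubert and S. Leli\`evre, \emph{Diffusion for the periodic wind-tree model}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014).

\bibitem[Em]{Em} J. Emme, \emph{Spectral measure at zero for self-similar tilings}, arXiv:1606.02470.

\bibitem[FGL]{FGL} F. Faure, S. Gou\"ezel and E. Lanneau, \emph{Ruelle spectrum of linear pseudo-Anosov maps}, J. \'Ec. polytech. Math. \textbf{6} (2019).

\bibitem[Fo1]{Fo} G. Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. \textbf{155} (2002), 1--103.

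\bibitem[Fo2]{Fo2} G. Forni, \emph{Ruelle resonances from cohomological equations}, arXiv:2007.03116.

\bibitem[FLQ]{FLQ} G. Froyland, S. Lloyd and A. Quas, \emph{Coherent structures and isolated spectrum for Perron--Frobenius cocycles}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 729--756.

\bibitem[HL]{HL} A. Haynes and C. Lutsko, \emph{The Gauss circle problem for Penrose tilings}, arXiv:2512.21444.

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem[Ka]{Ka} R. Kaufman, \emph{On Bernoulli convolutions}, Contemp. Math. \textbf{26} (1984).

\bibitem[Ke]{Ke} D. G. Kendall, \emph{On the number of lattice points inside a random oval}, Quart. J. Math. \textbf{19} (1948), 1--26.

\bibitem[Ro]{Ro} D. Roca Gonz\'alez, \emph{Hyperuniformity of self-similar point processes}, arXiv:2310.20517.

\bibitem[Sa]{Sa} L. Sadun, \emph{Exact regularity and the cohomology of tiling spaces}, Ergodic Theory Dynam. Systems \textbf{31} (2011).

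\bibitem[ST1]{ST1} S. Schmieding and R. Trevi\~no, \emph{Self affine Delone sets and deviation phenomena}, arXiv:1511.07557.

\bibitem[ST2]{ST} S. Schmieding and R. Trevi\~no, \emph{Random substitution tilings and deviation phenomena}, arXiv:1902.08996.

\bibitem[Tr1]{Tr} R. Trevi\~no, \emph{Tilings and traces}, arXiv:1906.00466.

\bibitem[Tr2]{Tr2} R. Trevi\~no, \emph{On transversal H\"older regularity for flat Wieler solenoids}, arXiv:2305.03021.

\bibitem[Zo]{Zo} A. Zorich, \emph{Deviation for interval exchange transformations}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 1477--1499.

\end{thebibliography}

\end{document}
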